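# A short proof of compactness for the constant $Q$-curvature equations of orders four and six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Kim and Wei proved that the constant $Q$-curvature equation has a compact solution set in dimensions $n\le 24$ at order four and $n\le 26$ at order six, provided the Green function and the mass are positive. We give a short proof. The blow-up analysis is replaced by one integral identity at a single bubble, in which convexity gives the effect of all other bubbles a sign. The computer algebra is replaced by four numerical $4\times4$ matrices. We also reprove their sixth-order counterexample for $n\ge27$.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected Riemannian $n$-manifold, let $k\in\{2,3\}$ and $n>2k$, and put
$$m=n-2k,\qquad p=\frac{n+2k}{m},\qquad d=\Big\lfloor\frac m2\Big\rfloor,\qquad \langle y\rangle=\sqrt{1+|y|^2},\qquad U(y)=\langle y\rangle^{-m}.$$
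Let $P_g$ be the GJMS operator with leading part $(-\Delta)^k$, which is the Paneitz operator when $k=2$. We multiply it by the positive constant for which the Euclidean operator $P_0$ satisfies $P_0U=U^p$. We study
$$P_gu=u^p,\qquad u>0. \tag{1}$$
Write $G$ for the Green function and Green operator of $P_g$, and $\Phi(y)=c_0|y|^{-m}$ for the fundamental solution of $P_0$.

Call a point *flat* if the Weyl tensor is $O(\mathrm{dist}^{\,d-1})$ there. Every point is flat when $d\le1$. The *mass* at a flat point, in conformal normal coordinates, is
$$A=\lim_{r\to0}\ \operatorname*{mean}_{|x|=r}\big(G(0,x)-\Phi(x)\big).$$
The limit exists by Lemma 3. Up to a positive factor it is the constant term in the expansion of $G$ used in [GKW1], since the intermediate terms of that expansion have mean zero.

**Theorem 1** ([GKW1, Theorems 1.1 and 1.3]). *Let $k=2$ and $5\le n\le24$, or let $k=3$ and $7\le n\le26$. Assume one of the following.*

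*(i) $\ker P_g=0$, $G>0$, and the mass is positive at every flat point.*

*(ii) $k=2$, the Yamabe invariant is positive, $Q_g\ge0$, $Q_g\not\equiv0$, and $M$ is not conformally diffeomorphic to the round sphere.*

*Then all solutions of (1) satisfy $\|u\|_{C^{2k}}+\|1/u\|_{C^{2k}}\le C(M,g)$.*

**Theorem 2** ([GKW1, Theorem 1.4]). *For $k=3$ and $n\ge27$ there is a smooth metric on $S^n$, not conformally flat, with $\ker P_g=0$ and $G>0$, for which (1) has an unbounded sequence of smooth solutions.*

### Previous proofs

At order four, compactness was proved by G. Li [Li] for $n\le7$ and by Li and Xiong [LX] for $n\le9$. It fails for $n\ge25$ by Wei and Zhao [WZ].

The proof in [GKW1] follows the Yamabe argument of Khuri, Marques and Schoen [KMS]. It reduces to isolated simple blow-up points, solves for correction terms, proves refined pointwise estimates, and applies a Pohozaev identity. The resulting matrices are checked by computer for every dimension and angular mode.

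Mazumdar and Premoselli [MP] developed the blow-up theory for all orders. Starting from it, Gong, Kim and Wei [GKW2] found the sharp dimension at every order, and with it a second, more geometric proof of Theorem 1. They identify the Pohozaev form through the Hessian of total $Q$-curvature on transverse-traceless (TT) tensors. That proof still needs correction terms, isolated simple points and matching with the Green function. It also needs a program, which checks 218 matrices to cover all orders.

### What is new

The theorems are known. The following parts of the proof are, to my knowledge, new.

1. **One bubble suffices (Section 5).** We linearize $u=G(u^p)$ at the highest bubble. The nonlinear remainder is nonnegative on all of $M$, and our test function is positive outside the core of the bubble. Other bubbles never have to be located or separated. We use no isolated or simple blow-up points, no decay estimate for $u$, and no local Pohozaev identity.
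2. **There is no correction term (Section 4).** We choose coordinates in which the Taylor polynomial of the metric is TT for the bubble.
3. **The algebra is small (Section 3).** The quadratic form is a positive combination of integrals $\int v^2\tanh t\,\operatorname{sech}^at\,dt$. Monotonicity reduces all dimensions and modes to three $4\times4$ matrices, and one more for $n=25,26$. They can be checked by hand.
4. **One evaluation at $n=27$ gives Theorem 2 for all $n\ge 27$** (Section 6).

Several ideas are borrowed. Coercivity of a quadratic form in the jets of the metric is the strategy of [KMS]. The link with second variations on the sphere comes from Brendle [B1] and [GKW2, GKW3]. Each TT mode is described by one scalar function in [Hi] and [GKW2]. The integral form of (1) is used in [LX]. The mass argument is that of Humbert and Raulot [HR] and Hang and Yang [HY]. Section 6 uses Brendle's ansatz [B2], and it selects a nondegenerate critical point on a null cone, as [GKW3] does at higher orders.

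No result of [GKW1], [GKW2], [GKW3], [KMS], [LX] or [MP] is used. Orders above six are not treated.

## 2. Standard facts and the mass

The letter $c$ denotes positive constants. We write $v=O_*(\omega)$ if $|\partial^\alpha v|\le C_\alpha\,\omega\langle y\rangle^{-|\alpha|}$ for all $\alpha$. Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B_1$ and $0$ outside $B_2$, and put $\chi_R=\chi(\cdot/R)$. The bubbles and the dilation field are
$$U_{\lambda,\xi}(y)=\lambda^{-m/2}U\Big(\frac{y-\xi}\lambda\Big),\qquad Z=\partial_\lambda U_{\lambda,0}\big|_{\lambda=1}=\frac m2\,\frac{|y|^2-1}{|y|^2+1}\,U .$$
Metric perturbations $h,H$ are always symmetric and trace-free. We use the following facts.

**(S1)** [GJMS, J] The operator $P_g$ is natural, self-adjoint and conformally covariant, and $P_g1=cQ_{2k}$. In a chart,
$$P_{\exp h}=P_0+P_1[h]+P_2[h,h]+\cdots,$$
and each term is symmetric for $dy$. Every monomial carries $2k$ derivatives. So if $h=O_*(\omega)$ with $\omega\lesssim1$ and $v=O_*(\langle y\rangle^{-m})$, the part of $P_{\exp h}v$ of order at least $j$ in $h$ is $O(\omega^j\langle y\rangle^{-n})$. With $S$ the Schouten tensor and $J$ its trace,
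$$Q_4=-\Delta J+\tfrac n2J^2-2|S|^2,$$
$$\begin{aligned}Q_6={}&\Delta^2J-\tfrac{n+2}2\Delta J^2+4\Delta|S|^2+8\operatorname{div}(S\nabla J)+48\sigma_3(S)+\tfrac{16}{n-4}\langle S,\mathrm{Bach}\rangle\\&-\tfrac{n-6}2J\Delta J-4(n-6)J|S|^2+\tfrac{n^2-36}4J^3.\end{aligned}$$

**(S2)** Conformal normal coordinates exist [Gü]. In them the metric is $\exp h$ with $\operatorname{tr}h=0$ and $h(x)x=0$. If the Weyl tensor is $O(|x|^{j-1})$, then $h=O(|x|^{j+1})$ [HV].

**(S3)** If $\ker P_g=0$, the usual parametrix shows that $G\cdot\mathrm{dist}^m$ is continuous on $M\times M$, equals $c_0$ on the diagonal, and depends continuously on $g\in C^\infty$. If also $G>0$, then $G\asymp\mathrm{dist}^{-m}$.

**(S4)** The positive solutions of $P_0u=u^p$ on $\mathbb R^n$ are the bubbles [WX]. If $U^pw\in L^1$ and $w=\Phi*(pU^{p-1}w)$, then $w\in\mathcal K:=\operatorname{span}\{Z,\partial_1U,\dots,\partial_nU\}$. Indeed, $w/U$ is then an eigenfunction of the GJMS operator of $S^n$, whose eigenvalues increase strictly with the degree.

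**(S5)** [Hi] On $S^{n-1}$ let $Y_r$ denote a trace-free, divergence-free harmonic of rank $r\in\{0,1,2\}$ and degree $\ell\ge r$. Its Cartesian components are spherical harmonics of degree $\ell$, and $(\nabla^*\nabla+r)Y_r=\ell(\ell+n-2)Y_r$. Different pairs $(r,\ell)$ give inequivalent, absolutely irreducible $O(n)$-modules. One-forms are spanned by the $Y_1$ and $\nabla Y_0$. Trace-free symmetric tensors are spanned by the $Y_2$, $\nabla Y_1+\nabla Y_1^\top$ and $(\nabla^2Y_0)^\circ$, where $\circ$ denotes the trace-free part.

If $h(x)x=0$, the $O(n)$-average of $h$ is invariant, tangential and trace-free, hence zero. Therefore
$$h(x)x=0\ \text{ and }\ v\text{ radial}\quad\Longrightarrow\quad P_1[h]v\text{ has mean zero on each sphere }|x|=r. \tag{2}$$
Fix $\gamma=\frac m2+\frac14$, so that $\frac m2<\gamma<m$ and $\gamma\le d+1$.

**Lemma 3.** *If $\ker P_g=0$, the mass exists at every flat point. Moreover, (ii) implies (i).*

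*Proof.* Put $v=G(0,\cdot)-\Phi$. By (S2), $P\Phi=\delta_0+O(|x|^{\gamma-n})$. Green's representation and interior estimates give $|\partial^\alpha v|\lesssim|x|^{\gamma-m-|\alpha|}$. Hence
$$P_0v=-(P-P_0)(\Phi+v)=-P_1[h]\Phi+O(|x|^{2\gamma-n}).$$
By (2), the spherical mean $\bar v$ is a smooth function plus the convolution of $\Phi$ with a compactly supported function of size $O(|x|^{2\gamma-n})$. Since $2\gamma>m$, it is continuous at $0$.

Now assume (ii). Apply the same argument to the conformal Laplacian, with Green function $G'=\Phi'+v'$. Since $2\gamma<n-2$, it gives $v'/\Phi'=O(|x|^\gamma)$ and $\bar v'/\Phi'=O(|x|^{2\gamma})$.

Hang and Yang [HY, Propositions 1.1 and 2.1] show that $\ker P=0$, that $G>0$, and that a multiple $\Psi$ of $(G')^{\frac{n-4}{n-2}}$ satisfies
$$P\Psi=\delta_0-\varphi,\qquad \varphi=\tfrac{n-4}{(n-2)^2}\Psi\,|\mathrm{Ric}_{\hat g}|_g^2\in L^1,\qquad \hat g=(G')^{\frac4{n-2}}g.$$
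They also show that $\varphi\not\equiv0$ unless $M$ is conformally the sphere. Thus $G(0,\cdot)=\Psi+G\varphi\ge\Psi+c$. Since $\Psi=\Phi\,(1+v'/\Phi')^{\frac{n-4}{n-2}}$, the spherical mean of $\Psi-\Phi$ is $O(|x|^{2\gamma-m})$. So $A>0$. ∎

## 3. The quadratic form

Give $\mathbb R^n$ the round metric $\rho^2dy^2$, where $\rho=2/(1+|y|^2)$, with volume form $dv$. We regard a matrix function $h$ as a tensor written in the orthonormal frame $\rho^{-1}\partial_i$. It is TT exactly when
$$(1+|y|^2)\,\partial_jh_{ij}=2n\,h_{ij}y_j. \tag{3}$$
Let $\mathcal T$ be the space of TT polynomials of degree at most $d$. Write $H_j$ for the homogeneous parts of $H$ and $|H|$ for a norm on its coefficients. Set $H_{m/2}=0$ if $m$ is odd.

The next proposition is the only place where the upper bound on $n$ enters.

**Proposition 4.** *Let $m\le20$. For all large $R$ and all $H\in\mathcal T$,*
$$-\int\chi_RZ\,P_2[H,H]U\,dy\ \ge\ c\big(|H|^2+|H_{m/2}|^2\log R\big).$$

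### 3.1. The second variation

On tensors of rank $r$ on $S^n$ put $L=\nabla^*\nabla+r$ and $L_j=L+j(n-1-j)$. The operator $L$ preserves TT tensors. Define
$$\Lambda(L)=\sum_{r=1}^k\frac{\beta_r}{n-2r}\,L_0\cdots L_{r-1}.$$
For $k=2$ the coefficients are
$$\beta_1=\frac{(n-2)^2(n^2+2n-4)}{8(n-1)},\qquad\beta_2=1,\qquad\beta_3=0.$$
For $k=3$ they are
$$\beta_1=\frac{(n-2)^2(n-4)(3n^4+12n^3-52n^2-128n+192)}{512(n-1)},\qquad\beta_2=\frac{(n-4)(n^2+2n-16)}8,\qquad\beta_3=1.$$
In both cases $\beta_1,\dots,\beta_k>0$. Let $B$ be the symmetric bilinear form with $B(h,h)=-\int UP_2[h,h]U\,dy$.

**Lemma 5.** *(a) $P_1[h]U$ is a differential operator applied to the round double divergence of $h$. In particular it vanishes if $h$ is TT. If $h$ has compact support, then $\int U_{\lambda,\xi}P_1[h]U_{\lambda,\xi}\,dy=0$ for all $\lambda,\xi$.*

*(b) If $h,h'$ have compact support and $h$ is TT near $\operatorname{supp}h'$, then $B(h,h')=c\int\langle\Lambda(L)h,h'\rangle\,dv$.*

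*Proof.* By conformal covariance, $UP_{\exp h}U\,dy=cQ_{2k}\,dv$, where $Q_{2k}$ belongs to the metric $\rho^2\exp h$. This metric has volume form $dv$. Write $S=\frac Jng+E$, so that $J=n/2$ and $E=0$ at $h=0$. The standard variation formulas are
$$\dot J=\frac{\operatorname{div}\operatorname{div}h}{2(n-1)},\qquad \dot E=\frac{Lh+\mathcal D\operatorname{div}h}{2(n-2)},\qquad \dot{\mathrm{Bach}}=-L_1\dot E-(\nabla^2\dot J)^\circ,$$
where $\mathcal D$ is the conformal Killing operator. By (S1), the first variation of $Q_{2k}$ involves only $\dot J$ and is a divergence. This proves (a).

For (b), use the identities $\operatorname{div}E=\frac{n-1}n\nabla J$ and $\sigma_3(S)=\binom n3(J/n)^3-\frac{n-2}{2n}J|E|^2+O(|E|^3)$. Up to terms cubic in $h$ they give
$$\int Q_{2k}=\int a_kJ^k-\langle E,\phi_k(L)E\rangle+\mathrm{const}\cdot|\nabla J|^2,$$
$$a_2=\frac{n^2-4}{2n},\quad\phi_2=2,\qquad a_3=\frac{(n^2-4)(n^2-16)}{4n^2},\quad\phi_3=2(n^2-12)+\frac{16L_1}{n-4}.$$
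The quadratic term of $\int J$ is $-\frac{n-2}{4(n-1)}\int\langle\dot E,h\rangle$. After polarization, every term containing a divergence drops out, because $h$ and its images under powers of $L$ are TT near $\operatorname{supp}h'$. So $B$ is represented by a positive multiple of
$$\frac{k\,a_k(n/2)^{k-1}}{8(n-1)}L+\frac{\phi_k(L)L^2}{4(n-2)^2}.$$
Expanding this in the basis $L_0,\ L_0L_1,\ L_0L_1L_2$ gives $c\Lambda(L)$. ∎

By scaling, $-\int U_{\lambda,0}P_2[h,h]U_{\lambda,0}=B(h(\lambda\,\cdot),h(\lambda\,\cdot))$. Differentiation gives $-\int ZP_2[h,h]U=B(h,y\cdot\nabla h)$. Take $h=\chi_RH$. By (S1), the annulus $R\le|y|\le2R$ contributes $O(|H_{m/2}|^2+|H|^2/R)$ to either side. It therefore suffices to prove the bound of Proposition 4 for
$$\mathcal Q_R(H)=\int_{B_R}\langle y\cdot\nabla H,\Lambda(L)H\rangle\,dv .$$

### 3.2. Reduction to one variable

Put $t=\log|y|$ and $\tau=\tanh t$. The round metric is $\operatorname{sech}^2t\,(dt^2+g_{S^{n-1}})$, and $\tau$ is a linear coordinate function on $S^n$. The field $X=\partial_t=\nabla\tau$ satisfies $\nabla X=-\tau\,\mathrm{Id}$, and $y\cdot\nabla H=\nabla_XH$. Define
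$$T_a(v)=\int_{\mathbb R}v^2\,\tau\operatorname{sech}^at\,dt .$$

**Scalar identities.** Fix a normalized $Y_0$ of degree $\ell$ and identify $f(t)$ with the function $fY_0$ on $S^n$. Put $\mu_j=(\ell+j)(\ell+n-2-j)$. A direct computation gives
$$L_j(v\cosh^jt)=\cosh^{j+2}t\,\big(-v''+(n-2-2j)\tau v'+\mu_jv\big). \tag{4}$$
For $f\in C_c^\infty(\mathbb R)$, let $f^{(N)}$ be the component of degree $N$ on $S^n$. Its $L$-eigenvalue is $\lambda_N=N(N+n-1)$. Multiplication by $\tau$ changes $N$ by $\pm1$. For a function $K$ of $N$ set
$$[K]f=2\sum_NK(N)\int\tau f^{(N)}f^{(N+1)}dv,\qquad \kappa_j=(N+j)(N+n-j)=\kappa_0+j(n-j).$$
Then
$$\begin{gathered}[1]f=T_n(f),\qquad[\kappa_j\kappa_{j+1}K]f=[K](L_jf),\\ [\kappa_j](v\cosh^jt)=T_{n-2-2j}(v')+\mu_jT_{n-2-2j}(v).\end{gathered} \tag{5}$$
The second identity holds because $L_j$ has eigenvalues $(N+j)(N+n-1-j)$. For the third, $\Delta\tau=-n\tau$ and $2\kappa_0=\lambda_N+\lambda_{N+1}-n$ give $[\kappa_0]f=\int\tau|\nabla(fY_0)|^2dv$. This is the case $j=0$. For general $j$, substitute $f=v\cosh^jt$ and integrate the cross term by parts.

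**Modes.** A tensor $H$ is TT exactly when $\operatorname{sech}^nt\,H$ is divergence-free on the cylinder. Put $\mu_*=\frac{n-2}{n-1}\mu_{n-1}$. On $S^{n-1}$,
$$\operatorname{div}(\nabla Y_1+\nabla Y_1^\top)=-\mu_{n-1}Y_1,\qquad \operatorname{div}(\nabla^2Y_0)^\circ=-\mu_*\nabla Y_0 .$$
By (S5), every $H\in\mathcal T$ is a sum of *modes*, each in $\mathcal T$. For a mode of type $s$, the $(tt,t\theta,\theta\theta)$ components of $\operatorname{sech}^nt\,H$ are
$$\begin{aligned}
s=0:&\quad(0,\ 0,\ vY_2),\\
s=1:&\quad\Big(0,\ vY_1,\ \frac{v'}{\mu_{n-1}}(\nabla Y_1+\nabla Y_1^\top)\Big),\\
s=2:&\quad\Big(vY_0,\ \frac{v'}{\mu_0}\nabla Y_0,\ -\frac{vY_0}{n-1}g_{S^{n-1}}+\frac1{\mu_*}\Big(\frac{v''}{\mu_0}-\frac v{n-1}\Big)(\nabla^2Y_0)^\circ\Big).
\end{aligned}$$
Only $\ell\ge2$ occurs. For $\ell\le1$ the divergence equation reads $v'=0$ or $v''=v$, while $v=O(e^{nt})$ as $t\to-\infty$, so $v=0$. Modes built on orthogonal harmonics are orthogonal for $\mathcal Q_R$, so we treat one mode at a time.

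Call $f=v\cosh^{n-s}t$ the *profile* of the mode. If $\iota$ denotes contraction with $X$, then $\iota^sH=fY_{2-s}$.

**Lemma 6.** *Let $w_0=1$, $w_1=\kappa_1$, $w_2=\kappa_1\kappa_2$, and $K=\beta_1+\beta_2\kappa_1+\beta_3\kappa_1\kappa_2$. For a mode of type $s$ with any profile $f\in C_c^\infty(\mathbb R)$,*
$$\int\langle\nabla_XH,\Lambda(L)H\rangle\,dv=c\,[w_s\kappa_0K]f .$$

*Proof.* First, $LH$ has profile $Lf$. Indeed, $\nabla X=-\tau\,\mathrm{Id}$ and $\Delta X=-X$ show that $\iota$ commutes with $L$ on trace-free, divergence-free tensors. On the tangential tensor $fY_r$, the warped product formula gives $\nabla^*\nabla(fY_r)=(Lf+r(\sinh^2t-\cosh^2t)f)Y_r$. That is, $L(fY_r)=(Lf)Y_r$.

Second, we claim that
$$\int\tau|H|^2dv=c\,[w_s]f. \tag{6}$$
This is clear for $s=0$. For $s=1$ the left side is $c\,(T_{-n}(v')+\mu_{n-1}T_{-n}(v))$. So (6) is (5) with $j=n-1$, because $\kappa_{n-1}=\kappa_1$.

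For $s=2$ put $\varpi=\tau\cosh^nt$. The left side of (6) is a positive multiple of
$$\int\varpi\Big[\Big(v''-\frac{\mu_0v}{n-1}\Big)^2+2\mu_*v'^2+\frac{n\mu_*\mu_0}{n-1}v^2\Big]dt .$$
Since $L_1=L_{n-2}$, formulas (4) and (5) give
$$[\kappa_1\kappa_2]f=\int\varpi\,\big(v''+(n-2)\tau v'-\mu_0v\big)^2dt.$$
The second integrand minus the first is the derivative of
$$(n-2)\tau\varpi v'^2-\tfrac{n-2}{n-1}\mu_0\big(2\varpi vv'-v^2\cosh^nt\big).$$
This proves (6).

Finally, $2\nabla_X=n\tau+\tau L-L\tau$. Polarizing (6), we find that the integral in the lemma is
$$c\,\big[w_s\cdot\big((N+n)\Lambda(\lambda_N)-N\Lambda(\lambda_{N+1})\big)\big]f.$$
With $L_0\cdots L_{r-1}$ in place of $\Lambda$, the inner expression equals $(n-2r)\kappa_0\cdots\kappa_{r-1}$. ∎

Put $f_0=f$ and
$$f_{j+1}=\cosh t\,(\mu_jf_j-f_j'')+(n-2-2j)\sinh t\,f_j' .$$
By (4), $Lf=f_1\cosh t$ and $L_1Lf=f_2\cosh^2t$. Define
$$I_{2j}=T_{n-2j}(f_j),\qquad I_{2j+1}=T_{n-2-2j}(f_j')+\mu_jT_{n-2-2j}(f_j).$$
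By (5), the forms $I_1,\dots,I_5$ have multipliers $\kappa_0,\ \kappa_0\kappa_1,\ \kappa_0\kappa_1^2,\ \kappa_0\kappa_1^2\kappa_2,\ \kappa_0\kappa_1^2\kappa_2^2$. Since $\kappa_2=\kappa_1+n-3$,
$$[w_s\kappa_0K]f=\begin{cases}\beta_1I_1+\big(\beta_2+(n-3)\beta_3\big)I_2+\beta_3I_3,&s=0,\\ \beta_1I_2+\beta_2I_3+\beta_3I_4,&s=1,\\ \beta_1\big(I_3+(n-3)I_2\big)+\beta_2I_4+\beta_3I_5,&s=2.\end{cases} \tag{7}$$

### 3.3. Positivity

For $0<j<a/2$, the beta integral gives
$$M_a(j):=\int e^{2jt}\,\tau\operatorname{sech}^at\,dt=\frac{2^aj\,\Gamma(\frac a2+j)\Gamma(\frac a2-j)}{\Gamma(a+1)}. \tag{8}$$

**Lemma 7.** *Let $0<a\le24$ and $v=\sum_{i=1}^4c_ie^{2it}\ne0$. In each statement, terms of $v$ that would make the integral diverge are assumed absent.*

*(a) $T_a(e^tv)>\frac1{23}M_a(9)c_4^2$, and $T_a(e^{bt}v)>0$ for every $b\ge1$.*

*(b) $T_a(v')+4\alpha T_a(v)>0$ if $a\le22$ and $4\le\alpha\le12$.*

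*(c) $T_a(v')+4\alpha T_a(v)>-\frac{64+4\alpha}{27}M_a(8)c_4^2$ if $4\le\alpha\le13$.*

*Proof.* Up to a positive factor in each list, (8) gives
$$M_{24}(2),\dots,M_{24}(9)=6,\ 14,\ 35,\ 100,\ 340,\ 1428,\ 7752,\ 58140,$$
$$M_{22}(2),\dots,M_{22}(8)=\tfrac{16}{13},\ 3,\ 8,\ 25,\ 96,\ 476,\ 3264.$$
Gaussian elimination gives the following pivots, where $1\le i,j\le4$.

| Matrix | Pivots |
|---|---|
| $M_{24}(i+j+1)$ | $14,\ 25/2,\ 460/7,\ 326876/125$ |
| $(ij+4)M_{24}(i+j)$ | $30,\ 224/5,\ 36685/168,\ 7379136/1595$ |
| $(ij+12)M_{22}(i+j)$ | $16,\ 71/4,\ 6336/71,\ 2156$ |
| $(ij+13)M_{24}(i+j)$ | $84,\ 70,\ 3680/21,\ -56304/7$ |

The first three matrices are positive definite. The first stays so when its corner entry $58140$ is multiplied by $22/23$. The fourth becomes so when its corner entry $224808$ is multiplied by $28/27$.

For $a<a'$, the ratio $M_a(j)/M_{a'}(j)$ is a constant times the product of the beta integrals $\mathrm B(\frac a2\pm j,\frac{a'-a}2)$. It is therefore the Laplace transform of a positive measure. Lowering $a$ thus multiplies each matrix entrywise by a Gram matrix with positive diagonal. By Schur's product theorem, this preserves positive definiteness.

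The matrices in (b) and (c) are affine in $\alpha$, so the endpoints suffice. For the last claim in (a), note that $\tau e^{2(b-1)t}\ge\tau$ pointwise. ∎

*Proof of Proposition 4.* Let $H\in\mathcal T$ be a mode of type $s$. By (3) and its divergence,
$$(\iota H)_i=\frac{\partial_jH_{ij}}{n},\qquad \iota^2H=\frac{\partial_i\partial_jH_{ij}}{n(n-1)}.$$
So $fY_{2-s}$ is a polynomial of degree at most $d-s$. By (S5), $f$ is a combination of the $e^{bt}$ with $b\in\{\ell,\ell+2,\dots\}$ and $b\le d-s$.

For $j=0,1$, the map $f_j\mapsto2f_{j+1}$ sends $e^{bt}$ to
$$(b+\ell+j)(\ell+n-2-j-b)\,e^{(b+1)t}-(b-\ell-j)(b+\ell+n-2-j)\,e^{(b-1)t}. \tag{9}$$
Hence the exponents of $f_j$ lie in $\{\ell+j,\ell+j+2,\dots\}$, and its top exponent exceeds that of $f$ by exactly $j$. If $b$ is the top exponent of $f$, the integrand of $I_l$ is asymptotic to a positive multiple of $e^{(2b+2l-n)t}$ as $t\to+\infty$. It decays as $t\to-\infty$. The largest index occurring in (7) is $l=k+s$.

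Let $c_*$ be the coefficient of $e^{(m/2-s)t}$ in $f$. Then $|H|\lesssim|f|$ and $|H_{m/2}|\lesssim|c_*|$. Apply Lemma 6 to $f$ cut off on unit intervals at $t=\pm\log R$. We obtain
$$\mathcal Q_R(H)=c\,c_*^2\log R+O(|f|^2).$$
On the subspace $c_*=0$, the form $\mathcal Q_R$ converges to a positive multiple of (7). By Cauchy–Schwarz, it remains to show that (7) is positive when $c_*=0$ and $f\ne0$.

In that case the exponents of $f$ are less than $m/2\le10$, so each $f_j$ has at most four terms. Lemma 7(a) makes every $I_l$ in (7) positive, except possibly $I_1$ when $\ell=2$. There $\mu_0=2n$, and Lemma 7(b) gives $I_1>0$ for $n\le24$. This finishes the case $k=2$.

The remaining case is $k=3$, $n\in\{25,26\}$, $s=0$, $\ell=2$. Here $f=\sum_{i\le4}c_ie^{2it}$ and $\mu_1=3n-3$. By (9), the coefficient of $e^{9t}$ in $f_1$ is $5(n-8)c_4$. By Lemma 7(a), Lemma 7(c) and (8), the form (7) is strictly greater than $M_{n-2}(8)c_4^2$ times
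$$\frac{25(n-8)^2}{23}\cdot\frac{9(n+14)}{8(n-20)}\Big(\beta_2+n-3+\frac{(78+3n)(n-2)(n-3)}{(n-22)(n+14)}\Big)-\frac{64+2n}{27}\beta_1 .$$
To four figures this is $(6.653-5.053)\cdot10^6$ for $n=25$ and $(6.654-6.565)\cdot10^6$ for $n=26$. Both are positive. ∎

## 4. One bubble

By Lemma 3 we may assume (i). Suppose that solutions $u_i$ satisfy $\max u_i=u_i(x_i)=\varepsilon_i^{-m/2}\to\infty$, with $x_i\to x_\infty$. We pass to subsequences freely and usually omit the index $i$.

**Lemma 8.** *There are charts centred at $x_i$, defined on a fixed ball $B_{r_0}$, and metrics $g_i\in[g]$ with the following properties. Both converge smoothly, and $g_i/g\to1$ at $x_i$. In the chart $g_i=\exp h$, where, as a function of $y=x/\varepsilon$,*
$$h=H+O_*\big((\varepsilon\langle y\rangle)^{d+1}\big),\qquad H\in\mathcal T,\qquad|H_j|\lesssim\varepsilon^j .$$
*If $x_\infty$ is flat, the limit is the conformal normal system in which its mass is computed.*

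*Proof.* Let $DV=\partial V+\partial V^\top-\frac2n(\partial_iV_i)\mathrm{Id}$. For polynomials with $\deg H\le j\le d$ and $\deg V\le j+1$, integration by parts gives
$$\int\langle H,DV\rangle\rho^ndy=-\int V_i\big((1+|y|^2)\partial_lH_{il}-2nH_{il}y_l\big)\rho^{n+1}dy .$$
The bracket is itself an admissible $V$. So in degrees at most $j$, the TT polynomials are the orthogonal complement of the image of $D$. Consequently, for every trace-free polynomial $T$ of degree at most $d$ there are $H\in\mathcal T$ and $V$ with $V(0)=0$ such that
$$T+DV=H,\qquad|V|\lesssim\operatorname{dist}(T,\mathcal T),\qquad|H_j|+|V_{j+1}|\lesssim\sum_{l\ge j}|T_l|. \tag{10}$$

Take conformal normal coordinates at $x_\infty$, scaled so that the conformal factor is $1$ there. Translate them to $x_i$, and make a linear change tending to the identity so that $h(0)=0$. In every chart we use the conformal metric of determinant one.

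Let $T$ be the Taylor polynomial of $h$ of degree $d$ in the variable $y$. Then $|T_j|\lesssim\varepsilon^{\max(j,1)}$. Substitute $y\mapsto y+V(y)$, with $V$ from (10). In the variable $x$ this map has bounded coefficients and linear part $\mathrm{Id}+O(\varepsilon)$. So it is a diffeomorphism on a fixed ball, and the bounds on $T_j$ persist. The new Taylor polynomial is
$$T+DV+O\big(|V|(|T|+|V|)\big)=H+O\big(\varepsilon\operatorname{dist}(T,\mathcal T)\big).$$
After $d$ such steps, $\operatorname{dist}(T,\mathcal T)\lesssim\varepsilon^{d+1}$. Now extend the conformal factors to $M$.

If $x_\infty$ is flat, then $T_j=o(\varepsilon^j)$ by (S2). By (10), every substitution then tends to the identity. ∎

From now on we use the metric $\varepsilon^{-2}g_i$ on $M$, with its $P$, $G$ and volume form, and we transform $u$ accordingly. We set $\langle y\rangle=r_0/\varepsilon$ outside the chart. By (S3),
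$$G\big(\langle y\rangle^{s-n}\big)\lesssim\langle y\rangle^{\max(s,0)-m}\qquad(s<m,\ s\ne0). \tag{11}$$
By elliptic estimates, $u$ converges locally uniformly to a solution on $\mathbb R^n$ with maximum $1$ at the origin. The limit is positive, by Fatou's lemma applied to $u=G(u^p)$. By (S4) it is $U$.

By the inverse function theorem, there is a bubble $U_*=U_{\lambda,\xi}$ with $(\lambda,\xi)\to(1,0)$ such that
$$u-U_*\perp\mathcal K\quad\text{in }L^2(B_1). \tag{12}$$
Put $Z_*=\lambda\partial_\lambda U_{\lambda,\xi}$ and define
$$b=\chi_{r_0/4\varepsilon}U_*,\qquad z=\chi_{r_0/4\varepsilon}Z_*,\qquad q=pb^{p-1},\qquad e=G(b^p)-b,\qquad e'=G(qz)-z .$$

We measure errors with the weights
$$\psi=\sum_{j=1}^d|H_j|\langle y\rangle^j,\qquad\tilde\psi=(\varepsilon\langle y\rangle)^{1/4}\psi,\qquad\nu=(\varepsilon\langle y\rangle)^\gamma,$$
and the quantities
$$\|\omega\|^2=\int\omega^2\langle y\rangle^{-n-m},\qquad\eta^2=\|\psi\|^2+\varepsilon^m .$$
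The degree-one part of (3) gives $|H_0|\lesssim|H_2|$. So $H=O_*(\psi)$ and $h-H=O_*(\nu)$. Also $\psi\lesssim\varepsilon\langle y\rangle\lesssim1$, and hence $\psi^2\lesssim\tilde\psi$. Integrating term by term gives $\eta\to0$ and
$$\|\psi\|^2\asymp|H|^2+|H_{m/2}|^2|\log\varepsilon|,\qquad\|\tilde\psi\|=o(\eta),\qquad\|\nu1_{B_{\delta/\varepsilon}}\|\lesssim\delta^{1/4}\eta. \tag{13}$$

Let $F=Pb-b^p$, so that $e=-GF$. Since $P_1[H]U=0$ by Lemma 5, (S1) gives
$$|F|\lesssim\big(o(1)\psi+\tilde\psi+\nu\big)\langle y\rangle^{-n},\qquad |Pz-qz|\lesssim(\psi+\nu)\langle y\rangle^{-n}.$$
All exponents in our weights lie in $(0,m)$. So (11) yields
$$|e|\lesssim\big(o(1)\psi+\tilde\psi+\nu\big)\langle y\rangle^{-m},\qquad|e|+|e'|\lesssim\theta:=(\psi+\nu)\langle y\rangle^{-m}. \tag{14}$$
In particular, $e=o(\eta)$ and $\theta=O(\eta)$ on every fixed ball.

**Proposition 9.** *Along a subsequence, $\int e\,qz\ge c\eta^2$.*

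*Proof.* Fix a small $\delta>0$, and put $R=\delta/\varepsilon$ and $\zeta=\chi_RZ_*$. Call a term *negligible* if it is at most $(C\delta^{1/4}+o(1))\eta^2$ in absolute value, with $C$ independent of $\delta$. Testing $Pe=-F$ against $\zeta$ gives
$$\int e\,qz=-\int F\zeta-\int e\,[P_0,\chi_R]Z_*-\int e\,(P-P_0)\zeta+\int(1-\chi_R)\,e\,qz .$$
The third term is negligible by (13) and (14). The fourth is $O(R^{-n})$, so it is negligible too.

On $\operatorname{supp}\zeta$ we have $F=(P-P_0)U_*$ and $\psi+\nu\lesssim\delta^{1/4}$. Hence, up to negligible terms,
$$\int e\,qz=-\int\chi_RZ\,P_2[H,H]U-\int\zeta\,P_1[h]U_*-\int e\,[P_0,\chi_R]Z_* . \tag{15}$$
The first term is at least $c\|\psi\|^2$ by Proposition 4, with $c$ independent of $\delta$.

Differentiating Lemma 5(a) in $\lambda$ gives $\int Z_*P_1[\chi_{R/2}h]U_*=0$. So in the second term we may replace $h$ by $(1-\chi_{R/2})h$. The last two terms of (15) are then integrals over $\delta/2\le|x|\le2\delta$, and both are $O_\delta(\varepsilon^m)$. If $\varepsilon^m=o(\eta^2)$, we are done.

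Otherwise we may assume $\eta^2\lesssim\varepsilon^m$. By (13), $H_j=o(\varepsilon^j)$ for every $j$. So the limit $h_\infty$ is $O(|x|^{d+1})$, the point $x_\infty$ is flat, and the limit chart is conformal normal. Use (S3), (11) and $c_0\int U^p=1$. On the annulus, in the variable $x$,
$$\varepsilon^{-m}U_*\to\frac\Phi{c_0},\qquad\varepsilon^{-m}Z_*\to\frac{m\Phi}{2c_0},\qquad\varepsilon^{-m}e\to\frac{G_\infty(0,\cdot)-\Phi}{c_0}.$$
The first two limits are smooth and the third is uniform.

By (2), the second term of (15) is $o(\varepsilon^m)$. The third, divided by $\varepsilon^m$, tends to
$$\frac m{2c_0^2}\int\big(G_\infty(0,\cdot)-\Phi\big)\,\phi_\delta\,dx,\qquad\phi_\delta=-[P_0,\chi_\delta]\Phi=\delta_0-P_0(\chi_\delta\Phi).$$
The function $\phi_\delta$ is radial, is supported in $\delta\le|x|\le2\delta$, and has integral $1$. Its $L^1$ norm does not depend on $\delta$. So the integral tends to $A>0$ as $\delta\to0$. For small $\delta$, the right side of (15) is therefore at least $c\|\psi\|^2+c\varepsilon^m$, which dominates the negligible terms. ∎

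## 5. Proof of Theorem 1

Put
$$w=u-b,\qquad\mathcal N=u^p-b^p-qw,\qquad\sigma=\int\mathcal N\langle y\rangle^{-m},\qquad\Theta^2=\sigma+\eta^2 .$$
By convexity, $\mathcal N\ge0$ on all of $M$. The equation $u=G(u^p)$ becomes
$$w=e+G(qw+\mathcal N). \tag{16}$$
Multiply by $qz$ and integrate. Since $G$ is symmetric,
$$\boxed{\ \int\mathcal N\,G(qz)+\int e\,qz=-\int q\,w\,e'.\ } \tag{17}$$
We show that the left side is at least $c\Theta^2$ and the right side is $o(\Theta^2)$. Radii are now fixed as $i\to\infty$.

**Step 1: $G(qz)\ge c\langle y\rangle^{-m}$ outside a fixed ball $B_{R_0}$.**

We have $z\ge0$ outside $B_2$, and $\int pU^{p-1}Z=\frac m2\int U^p>0$. Choose $r\ge2$ with $\int_{B_r}pU^{p-1}Z>0$. Then
$$G(qz)(y)\ge\int_{B_r}G(y,y')\,(qz)(y')\,dy'.$$
By (S3), the ratio $G(y,y')/G(y,0)$ is as close to $1$ as we wish for $y'\in B_r$ and $y\notin B_{R_0}$, once $R_0$ and $i$ are large. This proves the claim. Also $|G(qz)|\lesssim1$ everywhere, by (11).

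**Step 2: $\Theta\to0$, and $\|w\|_{L^2(B_R)}\le C_R\Theta$.**

On $B_R$, both $u$ and $b$ tend uniformly to $U>0$. So $\mathcal N\asymp w^2\to0$ there, which gives the second claim. Outside $B_R$, use $\mathcal N\le u^p+(p-1)b^p$ and
$$\int_{M\setminus B_R}u^p\langle y\rangle^{-m}\lesssim\int_{M\setminus B_R}G(0,\cdot)\,u^p=u(0)-\int_{B_R}G(0,\cdot)\,u^p\longrightarrow\int_{|y|>R}\Phi U^p .$$
Letting $R\to\infty$ gives $\sigma\to0$.

**Step 3: a tail estimate.**

Let $\omega=\theta+\Theta\langle y\rangle^{-m}$ and $q_R=q1_{M\setminus B_R}$. Then $\omega\lesssim\langle y\rangle^{-m}$, and $\omega$ is a nonnegative combination of finitely many fixed powers $\langle y\rangle^{s-m}$ with $0\le s<m$. Since $q\lesssim\langle y\rangle^{-4k}$, (11) and (13) give
$$G(q_R\omega)\lesssim R^{-k}\omega,\qquad\int q_R\omega^2\lesssim R^{-2k}\Theta^2 .$$
Take absolute values in (16), multiply by $q_R\omega$ and integrate. Since $|e|\lesssim\omega$ and $\int\mathcal N\omega\lesssim\sigma$, we get
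$$\int q_R\omega|w|\lesssim R^{-k}\Big(\Theta^2+\int q\omega|w|\Big).$$
By Step 2, $\int_{B_R}q\omega|w|\le C_R\Theta^2$. Taking one large $R$ and absorbing, we find $\int q\omega|w|\lesssim\Theta^2$. Hence, for every $R$,
$$\int q_R\omega|w|\lesssim R^{-k}\Theta^2. \tag{18}$$

**Step 4: $w/\Theta\to0$ in $L^2_{\rm loc}$.**

By Step 2, $w/\Theta$ converges weakly in $L^2_{\rm loc}$ to some $w_\infty$. By (18), $U^pw_\infty\in L^1$. Divide (16) by $\Theta$, restrict it to a ball $B_r$, and split the integral at a radius $R>2r$.

- The term $e/\Theta$ tends to zero, by (14).
- The exterior part of $G(qw+\mathcal N)/\Theta$ is $O(R^{-k}+\sigma/\Theta)$, by (18). Here $\sigma/\Theta\le\Theta\to0$.
- On $B_R$ we have $\mathcal N=o(|w|)$. By (S3), $G$ converges in operator norm on $L^2(B_R)$ to convolution with $\Phi$, which is compact.

Let $i\to\infty$ and then $R\to\infty$. It follows that the convergence is strong and that $w_\infty=\Phi*(pU^{p-1}w_\infty)$. By (S4) and (12), $w_\infty=0$.

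**Conclusion.** By Step 4, $\int_{B_{R_0}}\mathcal N=o(\Theta^2)$. So Step 1 and Proposition 9 bound the left side of (17) below by $c\sigma+c\eta^2-o(\Theta^2)$. By (14), Step 4 and (18), the right side is at most $o(\Theta^2)+CR^{-k}\Theta^2$ for every $R$. Since $\Theta>0$, this is a contradiction.

The solutions of (1) are therefore uniformly bounded. Elliptic regularity bounds them in $C^{2k}$. From $u=G(u^p)$ we get $\max u\ge c$, hence $\int u^p\ge c$, and hence $u\ge c$ because $\inf G>0$. This bounds $1/u$ in $C^{2k}$. ∎

## 6. Proof of Theorem 2

Let $k=3$ and $n\ge27$. Let $\mathcal Q$ be the form (7) with $s=0$ and $\ell=2$, on profiles $f=\sum_{i=1}^4c_ie^{2it}$. All its integrals converge, since $m>16$.

**Lemma 10.** *$\mathcal Q$ takes a negative value.*

*Proof.* For a cubic polynomial $\pi$, the function $f=\pi(L)e^{2t}$ is such a profile, by (9). Its cutoffs converge in $H^3(S^n)$, so
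$$\mathcal Q(f)=[\kappa_0K]f=\sum_{N\ge2}\Omega_NK(N)\,\pi(\lambda_N)\pi(\lambda_{N+1}), \tag{19}$$
where $\Omega_N$ is the $N$th term of $[\kappa_0]e^{2t}$.

We compute $\Omega_N$. We have $e^{2t}=(1-\tau)^{-2}\operatorname{sech}^2t$. The harmonics of degree $N=j+2$ are $C_j(\tau)\operatorname{sech}^2t\,Y_0$, where $C_j$ is the monic Gegenbauer polynomial for the weight $(1-\tau^2)^{n/2+1}$. Let $A_j$ be its inner product with $(1-\tau)^{-2}$ and $D_j$ its squared norm. Up to constants independent of $j$, Rodrigues' formula gives
$$A_j=\frac{(j+1)!\,(j+n+2)}{2^j\,\Gamma(j+\frac{n+3}2)},\qquad D_j=\frac{j!\,(j+n+2)!}{4^j\,\Gamma(j+\frac{n+3}2)\Gamma(j+\frac{n+5}2)} .$$
Since $\Omega_N=2\kappa_0A_jA_{j+1}/D_j$,
$$\Omega_N>0,\qquad\frac{\Omega_{N+1}}{\Omega_N}=\frac{(N+1)^2(N+n+2)}{(N-1)(N+n)^2}.$$

Define $j_0\in(2,3)$ by $j_0(j_0+26)=77$. Take $\pi$ monic with roots $\lambda_{j_0},\lambda_6,\lambda_{16}$, so that
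$$\pi(\lambda_N)=\prod_{j\in\{j_0,6,16\}}(N-j)(N+j+n-1).$$
The term $N=2$ of (19) is negative and all the others are nonnegative.

We claim that each later term, divided by the absolute value of the first, is nonincreasing in $n\ge27$. This is immediate for the factors $\Omega$ and $\pi$. For $K$, write
$$K(N)-K(2)=(N-2)(N+n+2)\big(\beta_2+\kappa_1(N)+4n\big),\qquad K(2)-\beta_1=3(n+1)(\beta_2+4n).$$
The logarithmic derivative $n\partial_n\log$ of each expression lies between $0$ and $1+\frac{3n}{n-4}<5$. That of $\beta_1$ is at least $6$. So $\beta_1/K(2)$ increases from its value at $n=27$, which exceeds $0.9$. Hence $n\partial_n\log K(2)>5$, and $K(N)/K(2)$ decreases. This proves the claim.

It therefore suffices to treat $n=27$. There
$$f=(L-77)(L-192)(L-672)e^{2t}=36225e^{8t}-765900e^{6t}+3852075e^{4t}-5280648e^{2t}.$$
In units of $36225^2M_{25}(2)$, formulas (8) and (9) give
$$I_1<-8200,\qquad I_2<2.6\cdot10^6,\qquad I_3<2.6\cdot10^9.$$
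Since $\beta_1>1.9\cdot10^6$ and $\beta_2+24<2230$, we get $\mathcal Q(f)<0$. ∎

### A nondegenerate critical point

Take a nonzero even function $\varsigma$ on $(\mathbb Z/n)\setminus\{0\}$ with sum zero. Let $W$ be the diagonal algebraic Weyl tensor with $W_{ijij}=\varsigma(i-j)$. Put
$$H^0_{ij}=W_{iajb}y_ay_b,\qquad H=\sum_{i=1}^4c_i|y|^{2i-2}H^0.$$
Then $Hy=0$ and $\partial_jH_{ij}=0$, and $H$ is a mode with $s=0$ and $\ell=2$. Define
$$\mathcal F(\lambda,\xi)=-\int U_{\lambda,\xi}P_2[H,H]U_{\lambda,\xi}=B\big(H(\xi+\lambda\,\cdot),H(\xi+\lambda\,\cdot)\big).$$
The tensor $W$ is invariant under sign changes and cyclic shifts of the coordinates. So at $\xi=0$ we have $\partial_\xi\mathcal F=\partial_\lambda\partial_\xi\mathcal F=0$, and $\partial_\xi^2\mathcal F$ is a multiple of the identity.

At $(1,0)$ consider the following quadratic forms in $(c_i)$:
$$q_0=\partial_\lambda\mathcal F=c\,\mathcal Q,\qquad q_1=\partial_\lambda^2\mathcal F,\qquad q_2=\Delta_\xi\mathcal F=2B(\Delta H,H)+2\sum_aB(\partial_aH,\partial_aH).$$
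Here $\Delta$ is Euclidean. We need coefficients with $q_0=0$ and $q_1q_2\ne0$.

By Lemma 5, $B(H,H)>0$ for $H\ne0$. Since $q_0(H^0)=4B(H^0,H^0)>0$, Lemma 10 shows that $q_0$ is indefinite.

Next, $\partial_aH^0=-DV$ for the field $V_i=H^0_{ia}$, which is tangential and divergence-free. The flows of its radial cutoffs preserve both $dy$ and $U$. So $B(\partial_aH^0,\cdot)=0$, by naturality and Lemma 5(a). Consequently
$$q_2(H^0,H^0)=0,\qquad q_2(H^0,|y|^2H^0)=(2n+8)B(H^0,H^0)\ne0 .$$
Thus $q_2$ is not a multiple of $q_0$. It is therefore nonzero near some regular point of the cone $\{q_0=0\}$.

Suppose $q_1$ vanished on the cone near that point. Then the flow $c_i\mapsto\lambda^{2i}c_i$ would be tangent to the cone, and the polynomial $\mathcal F(\lambda,0)$ would be constant. But it is positive for $\lambda>0$ and zero at $\lambda=0$. So we can fix $H$ for which $(1,0)$ is a nondegenerate critical point of $\mathcal F$.

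### The metric and the solutions

Let $x_j=(1/j,0,\dots,0)$ and $\varepsilon_j=2^{-j}$, and put
$$h(x)=\sum_{j\ge j_1}\varepsilon_j^9\,\chi\big(10j^2(x-x_j)\big)\,H\Big(\frac{x-x_j}{\varepsilon_j}\Big).$$
The supports are disjoint, $h$ is smooth, and $h\to0$ in $C^\infty$ as $j_1\to\infty$. So $g=\rho^2\exp h$ is a smooth metric on $S^n$. For large $j_1$ it has $\ker P_g=0$ and $G>0$, by (S3). By (S2) at $x_j$, it is not conformally flat.

Work in the variable $y=(x-x_j)/\varepsilon_j$ and let $j\to\infty$. With $a=\varepsilon_j^9$ and $R=1/(10j^2\varepsilon_j)$,
$$h=aH\ \text{ on }B_R,\qquad aR^8\to0,\qquad R^{-m/2}=o(a).$$
The quantities $\langle y\rangle^{|\alpha|}|\partial^\alpha h|$, $|\alpha|\le6$, are uniformly small when $j_1$ is large. By Hardy's inequality, $P=P_{\exp h}$ is then close to $P_0$ as a map from $\dot H^3$ to its dual.

Let $U_*=U_{\lambda,\xi}$ with $(\lambda,\xi)$ near $(1,0)$, and let $\partial U_*$ be its gradient in the parameters. The double divergence of $H$ for this bubble is a multiple of $H(y-\xi,y-\xi)=H(\xi,\xi)$. So Lemma 5(a) and (S1) give
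$$\|(P-P_0)U_*\|_{\dot H^{-3}}\lesssim a|\xi|^2+o(a),\qquad\|(P-P_0)\partial U_*\|_{\dot H^{-3}}\lesssim a .$$
By (S4) and the contraction principle there is $w$, continuous in $(\lambda,\xi)$, with $\|w\|_{\dot H^3}\lesssim a|\xi|^2+o(a)$ and
$$\mathcal E:=P(U_*+w)-(U_*+w)_+^p\in\operatorname{span}\{U_*^{p-1}\partial U_*\}.$$
The nonlinear remainder is $O(U_*^{p-2}w^2)$, and $|\partial U_*|\lesssim U_*$. The term $\int\partial U_*\,P_1[h]U_*$ vanishes by Lemma 5(a). Therefore
$$\begin{aligned}\int\mathcal E\,\partial U_*&=\int\partial U_*\,(P-P_0)U_*+\int w\,(P-P_0)\partial U_*+O(\|w\|_{\dot H^3}^2)\\&=a^2\Big(-\tfrac12\nabla\mathcal F+O(|\xi|^2)+o(1)\Big).\end{aligned}$$
On a small fixed ball about $(1,0)$, this vector field has degree $\pm1$ for all large $j$. So it has a zero, and there $\mathcal E=0$.

We obtain weak solutions of $P_gu=u_+^p$ on $S^n$. They are positive because $G>0$, and smooth by the standard regularity theory for critical equations [M, Appendix]. Their $L^{p+1}$ norms on the shrinking balls $B(x_j,\varepsilon_j)$ stay bounded below, so their maxima tend to infinity. ∎

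## References

[B1] S. Brendle, Convergence of the Yamabe flow in dimension 6 and higher, *Invent. Math.* 170 (2007).

[B2] S. Brendle, Blow-up phenomena for the Yamabe equation, *J. Amer. Math. Soc.* 21 (2008).

[GJMS] C. R. Graham, R. Jenne, L. Mason, G. Sparling, Conformally invariant powers of the Laplacian I, *J. London Math. Soc.* 46 (1992).

[GKW1] L. Gong, S. Kim, J. Wei, Compactness and non-compactness theorems of the fourth-order and sixth-order constant $Q$-curvature problems, arXiv:2502.14237.

[GKW2] L. Gong, S. Kim, J. Wei, An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem, arXiv:2611.06551.

[GKW3] L. Gong, S. Kim, J. Wei, Noncompactness for the constant $Q_{2N}$-curvature problem, arXiv:2610.07992.

[Gü] M. Günther, Conformal normal coordinates, *Ann. Global Anal. Geom.* 11 (1993).

[Hi] A. Higuchi, Symmetric tensor spherical harmonics on the $N$-sphere and their application to the de Sitter group $SO(N,1)$, *J. Math. Phys.* 28 (1987).

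[HR] E. Humbert, S. Raulot, Positive mass theorem for the Paneitz–Branson operator, *Calc. Var. PDE* 36 (2009).

[HV] E. Hebey, M. Vaugon, Le problème de Yamabe équivariant, *Bull. Sci. Math.* 117 (1993).

[HY] F. Hang, P. Yang, Sign of Green's function of Paneitz operators and the $Q$ curvature, *Int. Math. Res. Not.* (2015), arXiv:1411.3924.

[J] A. Juhl, Explicit formulas for GJMS-operators and $Q$-curvatures, *Geom. Funct. Anal.* 23 (2013).

[KMS] M. Khuri, F. Marques, R. Schoen, A compactness theorem for the Yamabe problem, *J. Differential Geom.* 81 (2009).

[Li] G. Li, A compactness theorem on Branson's $Q$-curvature equation, *Pacific J. Math.* 302 (2019).

[LX] Y. Y. Li, J. Xiong, Compactness of conformal metrics with constant $Q$-curvature I, *Adv. Math.* 345 (2019).

[M] S. Mazumdar, GJMS-type operators on a compact Riemannian manifold: best constants and Coron-type solutions, *J. Differential Equations* 261 (2016).

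[MP] S. Mazumdar, B. Premoselli, Compactness of conformal metrics with constant $Q$-curvature of higher order, arXiv:2510.00888.

[WX] J. Wei, X. Xu, Classification of solutions of higher order conformally invariant equations, *Math. Ann.* 313 (1999).

[WZ] J. Wei, C. Zhao, Non-compactness of the prescribed $Q$-curvature problem in large dimensions, *Calc. Var. PDE* 46 (2013).
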